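\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}
\title{Higher Order Decoupling of Local Noise and its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the cost of higher order dynamical decoupling grows when
many qubits are subject to local noise. On any lattice of bounded degree we
construct controls of bounded strength that apply a layer of gates to order
$p$ in time $2^{O(p)}$, independent of the number of qubits. The cancellation
holds to all orders in the coupling, and the noise need only be $p$ times
differentiable. We prove that the exponential growth is necessary, even on a
chain. For weight-$w$ couplings of $n$ qubits to a common bath, the optimal
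number of pulses is $n^{\Theta(wp)}$. We also show that the least error per
qubit that bounded open-loop control can guarantee on a long chain is
$\exp[-\Theta(\log^2(1/\Lambda))]$, where $\Lambda$ is the noise rate in units
of the control strength.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Dynamical decoupling protects qubits from an unknown environment by rotating
them so that the unwanted interactions average away~\cite{VKL}. It needs
neither measurements nor extra qubits. For a few qubits, efficient sequences
of every order are known. In a large processor the noise is local, but its
higher order effects spread over more and more qubits, and much less is known.

The problem is to choose a control Hamiltonian $H_c(t)$, acting on the qubits
alone, without knowing the noise Hamiltonian $H(t)$ that acts on the qubits and
their baths. If $U_c(t)$ is the evolution under $H_c$, then the total
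evolution is $U_c(t)W(t)$, where $W$ is the ordered exponential given by
\begin{equation}\label{eq:W}
\partial_t W(t)=-iU_c(t)^\dagger H(t)U_c(t)\,W(t),\qquad W(0)=\openone .
\end{equation}
At the final time $T$ we want $U_c(T)$ to be a prescribed gate $Q$, and
$W=W(T)$ to act on the baths only. If this holds up to terms of order $p+1$ in
the noise, then the control has order $p$. Its cost is the number of pulses,
or the duration if the control strength is bounded.

Concatenated and nested sequences reach every order, but for $n$ qubits their
length is exponential in $n$~\cite{CDD,WangLiu,Jiang}. Khodjasteh, Lidar and
Viola reach every order with bounded controls, again at a worst-case cost
exponential in $n$, and they list local baths as a direction for further
work~\cite{KLV}. Sequences that exploit locality are known at first
order~\cite{RW,BRW,BrownLidar}. The closest result to ours is due to Kim and
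Marvian~\cite{KM}. Their sequences exploit locality and cancel the terms
linear in the coupling to any order in $T$, but they leave an error that is
quadratic in the coupling. To our knowledge the cost of cancelling all terms
up to order $p$ for local noise has remained open, as has the best accuracy
that can be reached in a large system.

Here we answer both questions, up to constant factors in the exponents. Our
upper bounds parallel the work of Wiebe, Berry, H{\o}yer and Sanders on
product formulae~\cite{WBHS}. They raise the order of an approximation to an
ordered exponential by Suzuki's recursion~\cite{Suzuki91}, at a cost
exponential in the order. They bound the Taylor remainder by a single
smoothness parameter $\Lambda$, and then choose the order that balances the
two. We adopt their treatment of smoothness and take analogous steps for Eq.~\eqref{eq:W}, with bounds that do not
depend on $n$. For product formulae the resulting overhead
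$\exp[O(\sqrt{\log(1/\epsilon)})]$ at error $\epsilon$ has recently been
reduced to a polylogarithm~\cite{MDK}. We prove that for decoupling a lattice
no such reduction is possible.

In Sec.~\ref{sec:background} we review decoupling sequences, and in
Sec.~\ref{sec:series} we represent them by power series. In
Sec.~\ref{sec:criterion} we define local noise and state our main results. We
construct the sequences in Sec.~\ref{sec:decouple}, and in
Sec.~\ref{sec:error} we bound their error and remove the need for
instantaneous pulses. Sec.~\ref{sec:lower} contains the lower bounds. In
Sec.~\ref{sec:optimal} we choose the order and obtain the optimal error.

\section{Decoupling Sequences}\label{sec:background}
The simplest sequence is the echo. Let $F$ be the evolution over a short
interval, and let $P$ be a Pauli operator. In the product
\begin{equation}\label{eq:echo}
F\,(PFP)
\end{equation}
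the part of the noise that anticommutes with $P$ cancels to first order.
Applying Eq.~\eqref{eq:echo} repeatedly, with operators $P_1,\dots,P_s$, gives
a sequence of $2^s$ intervals. These are the concatenated, or Walsh,
sequences~\cite{CDD,Walsh}. To decouple $n$ qubits to order $p$ the standard
choice runs $p$ times through $2n$ generators of the Pauli group, and uses
$4^{np}$ pulses. Uhrig's unequal intervals~\cite{Uhrig} can be nested to
reduce this to $O(p)^{2n}$~\cite{WangLiu,Jiang}.

If the noise is local then fewer operators suffice at first order, since only
Pauli operators of low weight have to be cancelled. Suitable operators come
from orthogonal arrays and codes~\cite{RW,BRW}, or from a colouring of the
interaction graph~\cite{BrownLidar}. For couplings of weight $w$ and strength
$J$, Kim and Marvian use $O(n^{w-1}p)$ pulses to obtain an error
$O(JT^{p+1})+O(J^2T^2)$~\cite{KM}. The second term is hard to remove because
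commutators of local terms have larger weight than the terms themselves.

Real pulses take time, and the noise acts during them. Khodjasteh and Viola
deal with this by using balance pairs, which are two controls that perform
different gates and have the same leading error~\cite{KV}. Concatenating their
construction gives an error $\exp[-\Omega(\log^2(1/\Lambda))]$ for a fixed
number of qubits, with a constant that deteriorates as $n$ grows~\cite{KLV}.
In the other direction, Khodjasteh, Erd\'elyi and Viola show that a minimum
time between pulses limits the protection of a single qubit~\cite{KEV}. Their
lower bound on the error is exponentially small in the ratio of the pulse rate
to the bandwidth of the bath. We will see that the limit in a large system is
far more severe.

\section{Series for Stretched and Reversed Controls}\label{sec:series}
In this section we attach a formal power series to each control, so that the
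order conditions become algebraic. Suppose for now that $H(t)$ is a polynomial
in $t$. We work in the algebra of differential operators in a variable $x$
whose coefficients are polynomials with values in the bounded operators, and
we put $K=-\partial_x-iH(x)$.

\begin{definition}
The series of a control on $[0,T]$ is the formal power series $U(z)$ found by
solving $\partial_tU=[-iH_c(t)+zK]U$ from $U=\openone$ up to time $T$. An
instantaneous pulse contributes a constant factor. The adjoint of a series $F$
with invertible constant term is $F^*(z)=F(-z)^{-1}$.
\end{definition}

Running controls in succession multiplies their series. Stretching a control
by $a>0$, so that it becomes $H_c(t/a)/a$, replaces $U(z)$ by $U(az)$.
Reversing it, so that it becomes $-H_c(T-t)$, replaces $U$ by $U^*$. We also
have $(FG)^*=G^*F^*$. An element of the algebra is a \emph{bath element} if it
acts trivially on all the qubits.

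The operator $\partial_x$ plays the role of Suzuki's time displacement
operator~\cite{Suzuki93}. Since
$e^{zt\partial_x}H(x)e^{-zt\partial_x}=H(x+zt)$, we have
\begin{equation}\label{eq:clock}
U(z)=U_c(T)\,e^{-zT\partial_x}\,Y(z,x),
\end{equation}
where $Y(z,0)$ is the Taylor series in $z$ of the operator $W$ for the
rescaled noise $zH(zt)$. We apply $\partial_x$ only to polynomials. Noise of
finite smoothness is handled in Sec.~\ref{sec:error} by bounding remainders,
as in Ref.~\cite{WBHS}.

\section{Locality Criterion for Decoupling}\label{sec:criterion}
One might hope to protect many qubits by applying the same high order sequence
to each of them. This fails even if every noise term acts on a single qubit
and a common bath. Suppose the pulses are Pauli operators, so that
$U_c^\dagger X_jU_c=y_j(t)X_j$ with $y_j=\pm1$, and let $f_j(t)=\int_0^ty_j$.
The argument of Sec.~\ref{sec:lower} shows that third order requires
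$\int_0^Tf_if_j\,dt=0$ for $i\ne j$. Hence no two qubits can share a schedule.
The cost depends on how the noise terms overlap, which we quantify as follows.

\begin{definition}
The system is divided into cells. Each cell contains at most two qubits and a
bath of any dimension. A $(k,g)$-local model is a list of supports, each
consisting of at most $k$ cells, such that every cell is in at most $g$
supports. A noise in the model is a sum $H(t)=\sum_\nu h_\nu(t)$ of bounded
Hermitian terms, where $h_\nu$ acts on the qubits and baths in the $\nu$th
support. It is $\Lambda$-$p$-smooth if each $h_\nu$ is $p$ times continuously
differentiable and $\|h_\nu^{(j)}(t)\|\le\Lambda^{j+1}$ for $0\le j\le p$.
\end{definition}

The smoothness condition is that of Ref.~\cite{WBHS}, imposed on each term
separately, and $\|\cdot\|$ is the operator norm. Static terms of norm at most
$\Lambda$ are $\Lambda$-$\infty$-smooth. The control may depend on the
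supports, but not on the baths or the terms. A \emph{layer} is a tensor
product of unitaries, one on the qubits of each cell. Any set of disjoint one-
and two-qubit gates is a layer for a suitable choice of cells.

Two models will serve as examples. In the \emph{chain} there are $n$ cells in
a line, each containing a qubit, and the supports are the single cells and the
neighbouring pairs. Thus $k=2$ and $g=3$. In the \emph{common bath model of
weight $w$} there are $n$ cells with one qubit each and one further cell
containing the bath. A support consists of the bath and at most $w$ qubits, so
$k=w+1$ and $g\le(n+1)^w$.

\begin{definition}
A control is a pulse sequence if $U_c(t)$ is piecewise constant. It has
bounded strength if $H_c(t)$ is a sum of terms, of any range, such that the
terms acting on any one qubit have total norm at most $\pi$. Its local error
for a given noise is
\begin{equation}
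\epsilon=\sup_O\|W^\dagger OW-O\|,
\end{equation}
where $O$ ranges over operators with $\|O\|\le1$ that act on the qubits of one
cell. The control has order $p$ if, for every static noise $H$ in the model,
the local error for $zH$ is $O(z^{p+1})$ as $z\to0$.
\end{definition}

In these units any layer can be performed with bounded strength in time one.
We can now state our main results. Throughout we write
\begin{equation}
\kappa=16^k(kg)^2 .
\end{equation}

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that, for every $(k,g)$-local model,
every layer $Q$ and every $p\ge1$, there exist
\begin{itemize}
\item[(a)] a sequence of at most $\kappa^{10p}$ equally spaced pulses, each of
which is a layer, and
\item[(b)] a control of bounded strength that acts within cells and has
duration $1\le T\le\kappa^{Cp}$.
\end{itemize}
Both satisfy $U_c(T)=Q$, and for every $\Lambda$-$p$-smooth noise both have
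local error
\begin{equation}\label{eq:mainbound}
\epsilon\le(7kg\Lambda T)^{p+1}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $p\ge3$ and $m=\lfloor(p-1)/2\rfloor$. Suppose that a sequence of $N$
pulses has order $p$, where the pulses are arbitrary unitaries on all the
qubits and occur at arbitrary times.
\begin{itemize}
\item[(a)] For the chain with $n\ge m+1$ we have $N+1\ge2^m/(m+1)$.
\item[(b)] For the common bath model of weight $w$ we have
$N+1\ge\binom{n}{wm}/(m+1)$.
\end{itemize}
Furthermore, for all sufficiently large $p$,
\begin{itemize}
\item[(c)] every control of bounded strength and order $p$ for the chain with
$n\ge p$ has $T\ge2^{p/3000}$.
\end{itemize}
\end{theorem}

Hence the optimal cost on a long chain is $2^{\Theta(p)}$. The same is true on
any lattice of bounded degree that contains such a chain. For a common bath it
is $n^{\Theta(wp)}$ whenever $p\ge3$ and $wp\le\sqrt n$, because then
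$\binom n{wm}\ge(2\sqrt n)^{wm}$. In particular, the pulse counts of
Ref.~\cite{KM} cannot be kept once all orders in the coupling are required to
cancel.

\begin{theorem}\label{thm:floor}
Fix a layer $Q$ on the chain. Let $\epsilon_*$ be the infimum, over all
controls of bounded strength with $T\ge1$ and $U_c(T)=Q$, of the worst local
error over all $\Lambda$-$\infty$-smooth noises. There are positive absolute
constants $C_1,C_2,C_3$ such that, for all sufficiently small $\Lambda$ and
all $n\ge C_1\log(1/\Lambda)$,
\begin{equation}
\exp[-C_2\log^2(1/\Lambda)]\le\epsilon_*\le\exp[-C_3\log^2(1/\Lambda)].
\end{equation}
The upper bound holds for every $(k,g)$-local model, with constants that
depend only on $k$ and $g$.
\end{theorem}

The proofs occupy the next four sections. We first show that the order can be
doubled, from $q$ to $2q+1$, by $O((q+1)\log\kappa)$ echoes. The numbers of
echoes then form a geometric series, which gives Theorem~\ref{thm:upper}(a).
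Part (b) follows by absorbing the pulses into a control of finite strength.
For the lower bounds we show that decoupling forces exponentially many
functions of time to be independent, and we count how many such functions a
control can supply.

\section{Decoupling Local Noise}\label{sec:decouple}
In this section we construct the pulse sequences. We first identify the Pauli
operators that can occur at each order. We then choose echoes that act on all
of them, and show in Theorem~\ref{thm:double} that these echoes double the
order.

A \emph{cluster} is a set of supports whose overlap graph is connected. Let
$\mathcal L_j$ be the span of $\partial_x$ and of the polynomials in $x$ whose
coefficients act only on the cells of some cluster of at most $j$ supports.
Let $\mathcal P_j$ be the set of non-identity Pauli operators, taken without
phases, that act only on the cells of such a cluster. Finally, let
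$\mathcal G$ be the set of series
\begin{equation}
\exp\Big(\sum_{j\ge1}z^jL_j\Big),\qquad L_j\in\mathcal L_j .
\end{equation}

\begin{lemma}\label{lem:cluster}
The set $\mathcal G$ is closed under products, adjoints, stretching and
conjugation by layers. If a control acts within cells and has series $U$, then
$U_c(T)^{-1}U\in\mathcal G$. At most $\kappa^j$ elements of $\mathcal P_j$ act
nontrivially on any given qubit.
\end{lemma}

\begin{proof}
Operators on disjoint sets of cells commute, and the union of two overlapping
clusters is a cluster. Commutation with $\partial_x$ does not enlarge the set
of cells on which an operator acts. Hence
$[\mathcal L_i,\mathcal L_j]\subset\mathcal L_{i+j}$. Conjugation by a layer
preserves each $\mathcal L_j$, and $K\in\mathcal L_1$. Closure under products
now follows from the Baker--Campbell--Hausdorff formula, and the other closure
properties are immediate. The series $U_c(T)^{-1}U$ is the ordered exponential
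of $zU_c(t)^\dagger KU_c(t)\in z\mathcal L_1$, so it lies in $\mathcal G$ by
the Magnus expansion~\cite{Magnus}.

For the count, there are at most $g$ supports that contain the given qubit.
Each support overlaps at most $kg$ supports, including itself. By traversing a
spanning tree we see that a cluster of at most $j$ supports is the set visited
by a walk of $2(j-1)$ steps from any of its members. The cluster covers at
most $2kj$ qubits. The number of operators is therefore at most
$g(kg)^{2j-2}16^{kj}\le\kappa^j$.
\end{proof}

The next lemma is a local form of the greedy Gilbert--Varshamov argument for
linear codes~\cite{MS}.

\begin{lemma}\label{lem:code}
For each $q\ge0$ there are Hermitian Pauli operators $P_1,\dots,P_s$, with
$s\le(q+1)(4\log_2\kappa+3)$, such that every element of $\mathcal P_{2q+1}$
anticommutes with at least $q+1$ of them.
\end{lemma}

\begin{proof}
Put $s=\lceil2(2q+1)\log_2\kappa\rceil+3q$, which obeys the stated bound. The
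syndrome of a Pauli operator is the vector in $\mathbb F_2^s$ that records
which $P_i$ it anticommutes with. Syndromes add under multiplication. Any
assignment of syndromes to the generators $X_j$ and $Z_j$ is produced by some
choice of the $P_i$.

We order the generators and assign their syndromes one at a time. At each step
we consider the elements of $\mathcal P_{2q+1}$ whose last generator is the
current one. By Lemma~\ref{lem:cluster} there are at most $\kappa^{2q+1}$ of
them. Each must receive a syndrome of weight greater than $q$, and this
excludes at most
\begin{equation}
\sum_{i\le q}\binom si\le(5/2)^q\sum_{i}\binom si(2/5)^i=(5/2)^q(7/5)^s
\end{equation}
choices. Since $(10/7)^s>2^{s/2}\ge\kappa^{2q+1}(5/2)^q$, fewer than $2^s$
choices are excluded in all. The assignment can therefore be completed.
\end{proof}

We say that $F\in\mathcal G$ is \emph{decoupled to order $q$} if the
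coefficients of $\log F$ up to $z^q$ are bath elements. Every
$F\in\mathcal G$ is decoupled to order zero. If $F$ is decoupled to order $q$,
then its error enters linearly up to order $2q+1$. Dud\'ik and Schulman use
the same principle to construct words with equal subsequence
counts~\cite{DS}.

\begin{theorem}\label{thm:double}
Let $F_0\in\mathcal G$ be decoupled to order $q$, let $P_1,\dots,P_s$ be as in
Lemma~\ref{lem:code}, and define
\begin{equation}\label{eq:recursion}
F_i=F_{i-1}\,P_iF_{i-1}P_i .
\end{equation}
Then $F_s$ belongs to $\mathcal G$ and is decoupled to order $2q+1$.
\end{theorem}

\begin{proof}
Membership of $\mathcal G$ follows from Lemma~\ref{lem:cluster}. We work
modulo $z^{2q+2}$. By expanding in Pauli operators we can write
\begin{equation}
\log F_0=B+\sum_{P\in\mathcal P_{2q+1}}P\otimes E_P ,
\end{equation}
where $B=O(z)$ and $E_P=O(z^{q+1})$ are series of bath elements. Any product
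that contains two of the $E_P$ vanishes. We claim that
\begin{equation}\label{eq:Fi}
F_i=e^{2^iB}\Big(\openone+\sum_{P\in\mathcal P_{2q+1}}P\otimes E_{P,i}\Big),
\qquad E_{P,i}=O(z^{q+1}).
\end{equation}
For $i=0$ this holds with $E_{P,0}=\int_0^1e^{-uB}E_Pe^{uB}du$. Substituting
Eq.~\eqref{eq:Fi} into Eq.~\eqref{eq:recursion} gives the induction step, with
\begin{equation}
E_{P,i}=e^{-2^{i-1}B}E_{P,i-1}e^{2^{i-1}B}\pm E_{P,i-1}.
\end{equation}
The sign is negative exactly when $P$ anticommutes with $P_i$. In that case
the lowest power of $z$ rises by at least one, because $B=O(z)$. In the other
case it does not fall. Each $P$ meets at least $q+1$ negative signs, so every
$E_{P,s}$ vanishes modulo $z^{2q+2}$. Thus $\log F_s=2^sB$ to this order.
\end{proof}

\begin{corollary}\label{cor:walsh}
For every $p\ge1$ there are layers $u_1,\dots,u_s$, with
$s\le10p\log_2\kappa$, for which the following holds. For every layer $Q$
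there is a list $v_1,\dots,v_{2^s}$ of elements of
$S=\{u_1,\dots,u_s,u_sQ\}$ such that, for all $\sigma\in\mathcal G$,
\begin{equation}\label{eq:walsh}
(\sigma v_{2^s})\cdots(\sigma v_2)(\sigma v_1)=FQ,
\end{equation}
where $F\in\mathcal G$ is decoupled to order $p$.
\end{corollary}

\begin{proof}
Start from $F_0=\sigma$ and apply Theorem~\ref{thm:double} with
$q+1=1,2,4,\dots$, stopping when the order is at least $p$. The last value of
$q+1$ is at most $p$, so the values sum to less than $2p$. Since
$\log_2\kappa\ge4$, the total number of echoes is
$s\le2p(4\log_2\kappa+3)\le10p\log_2\kappa$. Number the echo operators
consecutively and put $u_i=P_1\cdots P_i$. By induction on
Eq.~\eqref{eq:recursion}, $F_i$ is a product of $2^i$ factors $\sigma u_j$
with $j\le i$, of which the rightmost is $\sigma u_i$. Multiplying $F=F_s$ on
the right by $Q$ gives Eq.~\eqref{eq:walsh}.
\end{proof}

We now have sequences of every order whose length does not depend on $n$. In
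the next section we show that their error does not depend on $n$ either.

\section{Error Bounds and Controls of Bounded Strength}\label{sec:error}
We first convert the formal cancellation of Sec.~\ref{sec:decouple} into a
bound on the local error. We then find a choice of $\sigma$ for which every
factor in Eq.~\eqref{eq:walsh} can be implemented with bounded strength.
Together these results prove Theorem~\ref{thm:upper}.

\begin{theorem}\label{thm:error}
Suppose that $U_c(t)$ is a layer at all times. Suppose also that, for every
polynomial noise in the model, the coefficients of $U_c(T)^{-1}U(z)$ up to
$z^p$ are bath elements. Then Eq.~\eqref{eq:mainbound} holds for every
$\Lambda$-$p$-smooth noise.
\end{theorem}

\begin{proof}
Let $O$ act on the qubits of one cell, with $\|O\|\le1$. For $0\le z\le1$ let
$W_z$ be the operator $W$ for the noise $zH(zt)$, and put
$\tilde H_z(t)=U_c(t)^\dagger H(zt)U_c(t)$. Iterating the Heisenberg equation
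gives
\begin{equation}\label{eq:heis}
W_z^\dagger OW_z=O+\sum_{j=1}^pz^j\Phi_j(z)+R(z),\qquad
\Phi_j(z)=i^j\!\!\int\limits_{T>t_1>\dots>t_j>0}\!\!
[\tilde H_z(t_j),\dots[\tilde H_z(t_1),O]\dots]\,d^jt .
\end{equation}
The remainder $R(z)$ has the form of $z^{p+1}\Phi_{p+1}(z)$, with the
integrand conjugated by a unitary.

Conjugation by $U_c(t)$ preserves supports. After $l$ commutators each summand
acts on at most $1+l(k-1)\le k(l+1)$ cells, and so it overlaps at most
$kg(l+1)$ supports. Hence the integrand of $\Phi_j$ is a sum of at most
$j!(kg)^j$ nested commutators of single terms. By the Leibniz rule, the $l$th
derivative in $z$ of each of these has norm at most
$(2\Lambda)^j(j\Lambda T)^l$ for $l\le p$. The region of integration has
volume $T^j/j!$, so
\begin{equation}
\|\Phi_j^{(l)}(z)\|\le(2kg\Lambda T)^j(j\Lambda T)^l,\qquad
\|R(z)\|\le(2kg\Lambda Tz)^{p+1}.
\end{equation}
We replace each $\Phi_j$ by its Taylor polynomial of degree $p-j$ about $z=0$.
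Taking $l=p+1-j$ and using $j^l/l!\le e^j$, we see that the resulting error at
$z=1$ is at most $(2ekg)^j(\Lambda T)^{p+1}$.

The terms that are retained form the Taylor polynomial of degree $p$ of
$W_z^\dagger OW_z$. They involve only the derivatives of the $h_\nu$ at $t=0$
of order less than $p$. They are therefore unchanged if each $h_\nu$ is
replaced by its Taylor polynomial. For that noise the hypothesis and
Eq.~\eqref{eq:clock} show that $W_z$ commutes with $O$ modulo $z^{p+1}$. The
retained terms thus sum to $O$, and
\begin{equation}
\|W^\dagger OW-O\|\le(\Lambda T)^{p+1}\sum_{j=1}^{p+1}(2ekg)^j
\le[(2ekg+1)\Lambda T]^{p+1}\le(7kg\Lambda T)^{p+1}. \qedhere
\end{equation}
\end{proof}

To remove the instantaneous pulses we need one series $\sigma$ that can be
implemented together with any of the layers in $S$. This extends the balance
pairs of Refs.~\cite{KV,KLV} to many gates and many orders at once. For the
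rest of this section $M\ge3$ is odd, and $\equiv$ denotes equality modulo
$z^M$.

\begin{lemma}\label{lem:balance}
There are numbers $a_1,\dots,a_M$ and $b_1,\dots,b_{M-1}$ in $[1/M,1]$ such
that every series $F$ with $F(0)=\openone$ satisfies
$F_{\rm o}\equiv F_{\rm e}$, where
\begin{align}
F_{\rm o}&=F^*(a_Mz)F(a_{M-1}z)\cdots F(a_2z)F^*(a_1z),\nonumber\\
F_{\rm e}&=F^*(b_{M-1}z)F(b_{M-2}z)\cdots F^*(b_2z)F(b_1z).
\end{align}
\end{lemma}

This identity is a variant of the polygon cancellation lemma of Murota, Dai
and Koczor~\cite{MDK}, which is itself related to Uhrig's sequence. We prove
it in Appendix~\ref{app:balance}. Its useful feature is that one side begins
with $F^*$ and the other with $F$, while all the stretches are positive.

For each layer $u$ we fix a \emph{primitive}. This is a constant control of
unit duration that produces $u$ and has norm at most $\pi$ on each cell. We
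call a series \emph{$(N,\ell)$-realizable} if it agrees modulo $z^M$ with the
series of a string of at most $N$ primitives or reversed primitives, each
stretched by a factor in $[M^{-\ell},1]$. Adjoints of $(N,\ell)$-realizable
series are again $(N,\ell)$-realizable. The strings constructed below do not
depend on the noise.

\begin{lemma}\label{lem:absorb}
For every nonempty set $S$ of at most $2^\ell$ layers there is a
$\sigma\in\mathcal G$ such that $\sigma u$ is
$((2M+1)^\ell,\ell)$-realizable for all $u\in S$.
\end{lemma}

\begin{proof}
We use induction on $\ell$. If $S=\{u\}$ and $U_u$ is the series of the
primitive for $u$, then we take $\sigma=U_uu^{-1}$. This lies in $\mathcal G$
by Lemma~\ref{lem:cluster}.

For $\ell\ge1$ write $S=S_1\cup S_2$, where both sets are nonempty and have at
most $2^{\ell-1}$ elements. Let $\sigma_1$ and $\sigma_2$ be the corresponding
series, and put $N=(2M+1)^{\ell-1}$ and $F=\sigma_2^*\sigma_1$. For any
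$v_1\in S_1$ and $v_2\in S_2$, both
\begin{equation}
v_2^{-1}Fv_1=(\sigma_2v_2)^*(\sigma_1v_1)\qquad\text{and}\qquad
v_1^{-1}F^*v_2=(\sigma_1v_1)^*(\sigma_2v_2)
\end{equation}
are $(2N,\ell-1)$-realizable. We define
$\sigma=\sigma_1F_{\rm o}\in\mathcal G$. Suppressing the stretches, and using
Lemma~\ref{lem:balance} for the second line, we have
\begin{align}
\sigma u&=(\sigma_1v_1)(v_1^{-1}F^*v_2)(v_2^{-1}Fv_1)\cdots(v_1^{-1}F^*u)
&&\text{for }u\in S_2,\nonumber\\
\sigma u\equiv\sigma_1F_{\rm e}u
&=(\sigma_1v_1)(v_1^{-1}F^*v_2)(v_2^{-1}Fv_1)\cdots(v_2^{-1}Fu)
&&\text{for }u\in S_1.
\end{align}
Every bracket is realizable. Each line uses at most $(2M+1)N$ primitives, and
the additional stretches lie in $[1/M,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For part (a) we take $\sigma=\exp(zKT/2^s)$ in Corollary~\ref{cor:walsh}. The
left side of Eq.~\eqref{eq:walsh} is then the series of a sequence of
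$2^s\le\kappa^{10p}$ equally spaced pulses. Its constant term is $Q$, and
$Q^{-1}FQ$ has bath elements as its coefficients up to $z^p$.
Theorem~\ref{thm:error} gives the error bound.

For part (b) let $M$ be the least odd integer with $M\ge p+1$, and let
$\ell=\lceil\log_2(s+1)\rceil$. We take $\sigma$ from Lemma~\ref{lem:absorb},
applied to the set $S$ of Corollary~\ref{cor:walsh}. Then $FQ$ is
$(2^s(2M+1)^\ell,\ell)$-realizable. We stretch the whole string by $M^\ell$,
which preserves the hypothesis of Theorem~\ref{thm:error}. Every primitive now
lasts between $1$ and $M^\ell$, so the control has bounded strength and
\begin{equation}
1\le T\le2^s[M(2M+1)]^\ell .
\end{equation}
The logarithm of the second factor is
$O(\log(p\log\kappa)\log(2p))=O(p\log\kappa)$. Hence $T\le\kappa^{Cp}$ for an
absolute constant $C$.
\end{proof}

\section{Lower Bounds for Decoupling}\label{sec:lower}
We now show that the exponential cost cannot be avoided. The idea is to let an
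excitation travel through the baths along one of many routes, flipping qubits
as it goes, in the manner of Feynman's clock~\cite{Feynman}. Decoupling
imposes conditions of Knill--Laflamme type~\cite{KL} on the amplitudes for
these routes, with time playing the part of an extra register. A dimension
count, as in the quantum Hamming bound, then limits the number of routes.

A \emph{route} $a$ of length $m$ is a list $R^a_1,\dots,R^a_m$ of products of
Pauli $X$ operators, where the identity is allowed. We consider families of
routes for which the products $X^a=R_m^a\cdots R_1^a$ are distinct. For two
routes $a,b$ in the family, a real number $y$, and orthonormal bath states
$\ket{j,\pm}$ with $0\le j\le m$, we define
\begin{equation}\label{eq:Hab}
H_{ab}(y)=\sum_{j=1}^m\Big(R_j^a\otimes\ket{j,+}\bra{j-1,+}
+R_j^b\otimes\ket{j,-}\bra{j-1,-}\Big)+y\ket{m,-}\bra{m,+}+\text{h.c.}
\end{equation}
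This is a noise in the common bath model if each $R_j$ has weight at most $w$.

It can also be realized on cells $0,\dots,m$ of the chain if each $R_j$ is
either $\openone$ or $X_j$. We give each bath three levels $\varnothing,+,-$.
The state $\ket{j,\pm}$ has bath $j$ in level $\pm$ and all other baths in
level $\varnothing$. On cells $j-1$ and $j$ we place the term
\begin{equation}
R^a_j\otimes\ket{\varnothing+}\bra{+\varnothing}
+R^b_j\otimes\ket{\varnothing-}\bra{-\varnothing}+\text{h.c.},
\end{equation}
which has norm one. On cell $m$ we place $y\ket-\bra++\text{h.c.}$ The span of
the states $\ket{j,\pm}$ is invariant, and on it the sum of these terms is
Eq.~\eqref{eq:Hab}.

We take the noise to be $H(t)=\varphi(t)H_{ab}(y)$ with $\varphi\ge0$. At
$y=0$ the sectors $+$ and $-$ evolve separately. The amplitude
\begin{equation}
A_a(t)=\bra{m,+}W(t)\ket{0,+}\big|_{y=0}
\end{equation}
is then an operator on the qubits that depends only on the route $a$, and the
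amplitude in the other sector is $A_b(t)$. We define the positive semidefinite
block matrix $\Gamma$, with rows and columns labelled by routes, by
\begin{equation}
\Gamma_{ba}=\int_0^TA_b(t)^\dagger A_a(t)\,\varphi(t)\,dt .
\end{equation}

\begin{lemma}\label{lem:gram}
For the noise $\varphi(t)H_{ab}(y)$ we have
$\Gamma_{ba}=i\bra{0,-}W^\dagger\partial_yW\ket{0,+}\big|_{y=0}$.
\end{lemma}

\begin{proof}
Let $V=\partial_yH_{ab}$, which commutes with $U_c(t)$. Duhamel's formula gives
$W^\dagger\partial_yW=-i\int_0^TW(t)^\dagger VW(t)\varphi(t)\,dt$. At $y=0$
the evolution preserves the two sectors, so
$\bra{0,-}W(t)^\dagger VW(t)\ket{0,+}=A_b(t)^\dagger A_a(t)$.
\end{proof}

Let $\mathcal Z$ denote the average over conjugation by all products of $Z$
operators on the qubits that the routes act on. Applied to each block, it is a
positive and unital map on block matrices. Since the $X^a$ are distinct,
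\begin{equation}\label{eq:twirl}
\mathcal Z(X^bX^a)=\delta_{ab}\openone .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a) and (b)]
Multiplying $U_c(t)$ on the right by a fixed unitary only conjugates $W$ by an
operator on the qubits, and does not change the order. We may thus assume that
$U_c=\openone$ on an initial interval $(0,t_1)$. Take $\varphi=z$ to be
constant. For each $y$, the Taylor coefficients of $W$ up to $z^p$ commute
with all qubit operators. These coefficients are polynomials in $y$, so the
same is true of $W^\dagger\partial_yW$. By Lemma~\ref{lem:gram} it is also
true of $\Gamma_{ba}$.

The excitation needs $m$ steps to reach the end of its route. Therefore
$A_a(t)=z^m\hat A_a(t)+O(z^{m+1})$, where
\begin{equation}
\hat A_a(t)=(-i)^m\!\!\int\limits_{t>t'_m>\dots>t'_1>0}\!\!
\tilde R^a_m(t'_m)\cdots\tilde R^a_1(t'_1)\,d^mt',
\qquad\tilde R=U_c^\dagger RU_c .
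\end{equation}
The coefficient of $z^{2m+1}$ in $\Gamma_{ba}$ is
$\hat\Gamma_{ba}=\int_0^T\hat A_b^\dagger\hat A_a\,dt$. Since $2m+1\le p$, we
have $\hat\Gamma=\mathcal Z(\hat\Gamma)$. For $t<t_1$ we have
$\hat A_a(t)=(-it)^mX^a/m!$, and the later times contribute a positive
semidefinite matrix. Equation~\eqref{eq:twirl} now shows that
\begin{equation}
\hat\Gamma=\mathcal Z(\hat\Gamma)\ge\frac{t_1^{2m+1}}{(2m+1)\,m!^2}\openone .
\end{equation}
If there are $\rho$ routes and the qubits have total dimension $d$, then
$\hat\Gamma$ has rank $\rho d$.

On the other hand $\hat\Gamma=J^\dagger J$, where $J$ maps a list of vectors
$(\xi_a)$ to the function $\sum_a\hat A_a(t)\xi_a$ in $L^2([0,T];\mathbb C^d)$.
This function is a polynomial of degree at most $m$ on each of at most $N+1$
intervals. The rank of $J$ is thus at most $(N+1)(m+1)d$, and so
\begin{equation}
\rho\le(N+1)(m+1).
\end{equation}
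On the chain we choose each $R_j$ freely from $\{\openone,X_j\}$, which gives
$\rho=2^m$. For the common bath we take one route for each set of $wm$ qubits,
flipping $w$ of them at each step. This gives $\rho=\binom n{wm}$.
\end{proof}

For a continuously varying control the amplitudes need not lie in a space of
small dimension. We can nevertheless force them to lie very close to one, by
ending every route with steps that do not involve the qubits. This gives a
lower bound on the error itself.

\begin{theorem}\label{thm:robust}
There is a $\lambda_0>0$ with the following property. Let
$0<\lambda\le\lambda_0$ and $r=\lceil8\log_2(1/\lambda)\rceil$, and consider
the chain with $n\ge4r+1$. Take any control of duration $T\ge1$ that has
bounded strength on $[0,1]$ and is arbitrary afterwards. Then some
$\lambda$-$\infty$-smooth noise, acting on $4r+1$ cells with three-level
baths, gives local error at least $2^{-11r^2}$. If $\lambda T\le1$, then the
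noise can be taken to be static.
\end{theorem}

\begin{proof}
We take $m=4r$ and use the $2^r$ routes that have $R_j\in\{\openone,X_j\}$ for
$j\le r$ and $R_j=\openone$ for $j>r$. If $\lambda T\le1$ we put
$\varphi=\lambda$. Otherwise we put
\begin{equation}
\varphi(t)=\lambda\left(\frac{\sin(\lambda t/2)}{\lambda t/2}\right)^2
=\lambda\int_{-1}^1(1-|u|)e^{i\lambda tu}du .
\end{equation}
In both cases $|\varphi^{(j)}|\le\lambda^{j+1}$, so the noise is
$\lambda$-$\infty$-smooth for $|y|\le1$. Also $\varphi\ge\lambda/2$ on
$[0,1]$. We use $\tau=\int_0^t\varphi$ as the time variable. It ranges over an
interval $[0,\tau_*]$ with $\tau_*\le\pi$. Let $\epsilon$ be the supremum of
the local error over all $a$, $b$ and $|y|\le1$. We may assume that
$\epsilon\le1$. We will show that $\Gamma$ has a very small eigenvalue, that
$\mathcal Z(\Gamma)$ does not, and that the two matrices are close if
$\epsilon$ is small.

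We begin with the small eigenvalue. At $y=0$ put
$\psi_j=\bra{j,+}W\ket{0,+}$ and $\psi_{m+1}=0$, so that $\|\psi_j\|\le1$ and
$\psi_m=A_a$. For $r<j\le m$ the control drops out of the equation of motion,
which reads $i\partial_\tau\psi_j=\psi_{j-1}+\psi_{j+1}$. We can apply this
equation $3r$ times, starting at $j=m$. Hence $A_a$ is $3r$ times continuously
differentiable in $\tau$, and $\|\partial_\tau^{3r}A_a\|\le2^{3r}$.

Divide $[0,\tau_*]$ into $D=\lfloor(2^r-1)/(3r)\rfloor$ equal intervals. On
each of them $A_a$ is within $(2\pi/D)^{3r}$ of a polynomial of degree less
than $3r$. The scalar piecewise polynomials of this kind form a space of
dimension $3rD<2^r$. There is therefore a unit vector $\xi=(\xi_a)$ for which
the polynomial approximation to $\sum_aA_a\xi_a$ vanishes identically. Since
$\sum_a\|\xi_a\|\le2^{r/2}$, it satisfies
\begin{equation}\label{eq:small}
\langle\xi,\Gamma\xi\rangle
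=\int_0^{\tau_*}\Big\|\sum_aA_a\xi_a\Big\|^2d\tau
\le\pi2^r(2\pi/D)^{6r}=2^{-6r^2+O(r\log r)} .
\end{equation}

Next we bound $\mathcal Z(\Gamma)$ from below, using only the times
$t\le t_0=2^{-r/2}/(14r)$. Bounded strength implies that
$\|U_c^\dagger X_jU_c-X_j\|\le2\pi t$. The Dyson series for $A_a$ is a sum
over walks from $0$ to $m$. The direct walk contributes $(-i\tau)^m/m!$ times
an operator that is within $2\pi rt$ of $X^a$. There are at most
$\binom{m+2j}j$ walks of length $m+2j$, so the remaining walks contribute at
most
\begin{equation}
\sum_{j\ge1}\frac{\tau^{m+2j}}{j!\,(m+j)!}\le\frac{\tau^m}{m!}(e^{\tau^2}-1)
\end{equation}
in norm. Since $\tau\le t\le1/14$, it follows that
\begin{equation}
A_a=\frac{(-i\tau)^m}{m!}(X^a+E_a),\qquad\|E_a\|\le7rt\le\tfrac12\,2^{-r/2}.
\end{equation}
Let $\mathbf X$ and $\mathbf E$ be the block rows with entries $X^a$ and
$E_a$. Then $\|\mathbf E\|\le1/2$, and so
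\begin{equation}
(\mathbf X+\mathbf E)^\dagger(\mathbf X+\mathbf E)
\ge\tfrac12\mathbf X^\dagger\mathbf X-\mathbf E^\dagger\mathbf E
\ge\tfrac12\mathbf X^\dagger\mathbf X-\tfrac14\openone .
\end{equation}
By Eq.~\eqref{eq:twirl}, $\mathcal Z$ maps the right side to $\openone/4$. The
time $t_0$ corresponds to $\tau_0\ge\lambda t_0/2\ge2^{-5r/8}/(28r)$. Hence
\begin{equation}\label{eq:large}
\mathcal Z(\Gamma)\ge\frac{\tau_0^{8r+1}}{4(8r+1)\,(4r)!^2}\openone
\ge2^{-5r^2-O(r\log r)}\openone .
\end{equation}

Finally we compare the two matrices. Fix $a$, $b$ and $j\le r$, and let
$f(y)=[W,Z_j]$. Then $\|f(y)\|\le\epsilon$ for $|y|\le1$. Duhamel's formula
gives $\|\partial_yW\|\le\pi$ and $\|\partial_y^2W\|\le\pi^2$, so
$\|f''\|\le2\pi^2$. Taylor's theorem at $y=\sqrt\epsilon$ then yields
$\|f'(0)\|\le(2+\pi^2)\sqrt\epsilon$. From Lemma~\ref{lem:gram} we obtain
\begin{equation}
\|[\Gamma_{ba},Z_j]\|\le\|f'(0)\|+\pi\epsilon\le16\sqrt\epsilon .
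\end{equation}
The map $\mathcal Z$ involves $r$ qubits, and $\Gamma$ has $2^r$ rows of
blocks. Therefore $\|\mathcal Z(\Gamma)-\Gamma\|\le16r2^r\sqrt\epsilon$.
Evaluating this difference on $\xi$ and using Eqs.~\eqref{eq:small} and
\eqref{eq:large}, we find that
\begin{equation}
16r2^r\sqrt\epsilon\ge2^{-5r^2-O(r\log r)}-2^{-6r^2+O(r\log r)} .
\end{equation}
All the implied constants are absolute. If $\lambda_0$ is small enough then
$r$ is large, and $\epsilon>2^{-11r^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(c)]
Suppose that $T<2^{p/3000}$. By stretching the control if necessary we may
assume that $T\ge1$. Put $\lambda=2^{-p/1500}$, so that $\lambda T\le1$ and
$r=\lceil8p/1500\rceil$. For large $p$, Theorem~\ref{thm:robust} provides a
static noise with $\|H\|\le(4r+1)\lambda$ and local error at least
$2^{-11r^2}$.

Because the control has order $p$, the terms of degrees $1,\dots,p$ in
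Eq.~\eqref{eq:heis} vanish for this noise. Bounding the remainder by the norm
of $H$ shows that the local error is at most
\begin{equation}
\frac{[2(4r+1)\lambda T]^{p+1}}{(p+1)!}\le(\lambda T)^{p+1}\le2^{-p^2/3000},
\end{equation}
where we have used $2(4r+1)\le(p+1)/e$. For large $p$ we have
$11r^2<p^2/3100$, which is a contradiction.
\end{proof}

\section{Optimal Scaling of the Error}\label{sec:optimal}
Raising $p$ increases the power in Eq.~\eqref{eq:mainbound}, but it also
increases $T$. We balance these effects in the same way as for product
formulae~\cite{BACS,WBHS}, and compare the result with
Theorem~\ref{thm:robust}.

\begin{proof}[Proof of Theorem~\ref{thm:floor}]
Since $7kg\le\kappa$, Theorem~\ref{thm:upper}(b) gives
$\epsilon\le(\Lambda\kappa^{Cp+1})^{p+1}$. We choose
\begin{equation}\label{eq:p0}
p_0=\left\lfloor\frac1C\left(\frac{\log(1/\Lambda)}{2\log\kappa}-1\right)
\right\rfloor ,
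\end{equation}
so that $\kappa^{Cp_0+1}\le\Lambda^{-1/2}$. For small $\Lambda$ we have
$p_0\ge1$ and $p_0+1\ge\log(1/\Lambda)/(4C\log\kappa)$. Hence
\begin{equation}
\epsilon\le\Lambda^{(p_0+1)/2}
\le\exp\left[-\frac{\log^2(1/\Lambda)}{8C\log\kappa}\right].
\end{equation}
The lower bound is Theorem~\ref{thm:robust} with $\lambda=\Lambda$.
\end{proof}

The control in this proof has duration at most $\Lambda^{-1/2}$. If the noise
is only $\Lambda$-$P$-smooth, then one should use the smaller of $P$ and
$p_0$. For fixed $P$ the error is then $O(\Lambda^{P+1})$.

The lower bound in Theorem~\ref{thm:floor} allows controls of any duration,
and for very long controls it uses a noise that varies slowly in time. For
static noise we can apply Theorem~\ref{thm:robust} with
$\lambda=\min\{\Lambda,1/T\}$. This gives the same scaling for all controls
whose duration is bounded by a fixed power of $1/\Lambda$.

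\section{Conclusions}\label{sec:conc}
We have shown that local noise on a lattice can be decoupled to order $p$,
while a layer of gates is applied, by controls of bounded strength and
duration $2^{O(p)}$. Neither the duration nor the local error depends on the
size of the system. We have also shown that $2^{\Omega(p)}$ is necessary on a
chain, in contrast to the polynomial number of pulses that suffices for a
fixed number of qubits. For weight-$w$ couplings to a common bath the optimal
number of pulses is $n^{\Theta(wp)}$.

As a consequence, a local error $\epsilon$ can be guaranteed on a long chain
precisely when the control is faster than the noise by a factor
\begin{equation*}
\exp\big[\Theta\big(\sqrt{\log(1/\epsilon)}\big)\big].
\end{equation*}
The lower bound applies to entangling controls of any range. It concerns the
protection of all the physical qubits, and places no limit on the protection
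of encoded information.

Our upper and lower bounds differ by large constant factors in the exponents,
and we have assumed that the controls themselves are free of error. The lower
bounds on the chain also use interactions between neighbouring baths. It would
be useful to know whether the same limit holds when the baths are independent
and only the qubits are coupled to each other.

\appendix
\section{Derivation of the Balance Identity}\label{app:balance}
Here we prove Lemma~\ref{lem:balance}. Following Ref.~\cite{MDK}, we place the
stretches on a regular polygon and rotate it to a position where the factors
cancel in pairs.

Write $M=2\mu+1$, $\delta=2\pi/M$ and $\alpha=\delta/4$, and define
\begin{equation}
G(\theta)=F^*(z\sin(\theta+\alpha))\,F(z\sin\theta),\qquad
\Pi(\theta)=G(\theta+\mu\delta)\,G(\theta+(\mu-1)\delta)\cdots
G(\theta-\mu\delta).
\end{equation}
The definition of the adjoint gives
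\begin{equation}\label{eq:reflect}
G(-\alpha-\theta)=G(\theta)^{-1},\qquad G(-\alpha/2)=\openone .
\end{equation}
At $\theta=-\alpha/2$ the factors of $\Pi$ therefore cancel from the centre,
and $\Pi(-\alpha/2)=\openone$. Since $G$ has period $M\delta$, we also have
\begin{equation}\label{eq:conj}
\Pi(\theta+\delta)=G(\theta-\mu\delta)\,\Pi(\theta)\,G(\theta-\mu\delta)^{-1}.
\end{equation}

The coefficient $\Pi_j(\theta)$ of $z^j$ in $\Pi(\theta)$ is a trigonometric
polynomial of degree at most $j$. Suppose that $1\le j<M$ and that
$\Pi_1,\dots,\Pi_{j-1}$ vanish identically. Equation~\eqref{eq:conj} then
gives $\Pi_j(\theta+\delta)=\Pi_j(\theta)$. A trigonometric polynomial of
degree less than $M$ with period $2\pi/M$ is constant, and
$\Pi_j(-\alpha/2)=0$. Hence $\Pi_j$ vanishes too. By induction,
$\Pi(\theta)\equiv\openone$ for all $\theta$.

We now set $\theta=0$ and move the factors with negative arguments to the
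other side. Using $G(0)=F^*(z\sin\alpha)$ and Eq.~\eqref{eq:reflect}, we obtain
\begin{equation}
G(\mu\delta)\cdots G(\delta)\,F^*(z\sin\alpha)\equiv
G(\mu\delta-\alpha)\cdots G(\delta-\alpha).
\end{equation}
The left side has the form $F_{\rm o}$ and the right side has the form
$F_{\rm e}$. The stretches are the sines of $\alpha$, $j\delta$ and
$j\delta\pm\alpha$ for $1\le j\le\mu$. All of these angles lie in
$[\alpha,\pi-\alpha]$, so their sines are at least
$\sin(\pi/2M)\ge1/M$. This proves the lemma.

\end{document}
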